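\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The exact limit of synchronized chaos in networks of simple units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much chaos a network of coupled maps can synchronize when its units are simple and its connections are directed and of either sign. For a given network and a given unit, we show that the supremum, over all direct coupling functions, of the Lyapunov exponent of an exponentially stable synchronized attractor is an explicit minimax over the non-real eigenvalues of the graph Laplacian. This yields a necessary and sufficient condition for the emergence of synchronized chaos, which is the same for all simple units. In particular, leaky or sigmoidal neurons can synchronize to arbitrarily strong chaos on every connected undirected graph with positive weights, regardless of its eigenratio. For non-negative weights, suitable contracting units approach the limit while synchronizing from every initial condition. We also find the exact limit when only an interval containing the spectrum is known. The attractors are established for the full nonlinear system.
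\end{abstract}
\maketitle

\section{Introduction}
Synchronization is a basic way in which the units of a network come to act as a whole \cite{Pikovsky,Arenas}. Under non-diffusive coupling the common motion need not resemble that of an isolated unit. Bauer, Atay and Jost \cite{BAJ10,BAJ09} showed that it can be chaotic even when each unit has a globally attracting fixed point. This raises the question of which networks are capable of such behavior, and how strong the resulting chaos can be. In this letter we answer both parts exactly.

The criterion of \cite{BAJ10,BAJ09}, like the master stability function \cite{Pecora}, is a linear test for a given unit and a given coupling function. It becomes an explicit condition on the network when these two functions are proportional. The nontrivial Laplacian eigenvalues must then lie in a disk. For an undirected graph with extreme nontrivial eigenvalues $\lambda_2\le\lambda_n$, this restricts the Lyapunov exponent $\mu$ of the synchronized motion to
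\begin{equation}\label{old}
\mu<\log\frac{\lambda_n+\lambda_2}{\lambda_n-\lambda_2}.
\end{equation}
The same bound is familiar from coupled map lattices \cite{JostJoy} and from linear consensus with a constant gain \cite{YouXie}. Later work showed that restricting the coupling to part of the state space can enlarge the synchronization region of chaotic oscillators \cite{Schroeder}. It was also proved that diffusive coupling can make stable units chaotic \cite{Nijholt}, necessarily away from synchrony. To our knowledge, the limit imposed by the network itself has not been identified.

We show that this limit is a number $\kappa$ that depends on the Laplacian spectrum and on the least absolute slope of the unit. No coupling function passes the linear test with $\mu\ge\kappa$ (Theorem~\ref{upper}). Exponents arbitrarily close to any value in $(0,\kappa)$ occur on exponentially attracting synchronized attractors (Theorem~\ref{local}). For connected undirected graphs with positive weights $\kappa$ is infinite, so (\ref{old}) is not a limitation of the graph. We then obtain synchronization from all initial conditions (Theorem~\ref{global}), and the exact limit for networks known only through spectral bounds (Theorem~\ref{interval}).

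One ingredient is borrowed from linear theory. A periodic sequence of gains applies a polynomial in the Laplacian, and can thereby annihilate real eigenvalues \cite{Kibangou,Yi} or realize Chebyshev acceleration \cite{Young,Yi}. There, the gains are switched by an external clock. Here the system is autonomous and scalar, so one state variable has to carry both the clock and the chaos.

\section{Pairwise coupling}
We use the model of \cite{BAJ10}. The network has $n$ vertices and real weights $w_{ij}$, with $w_{ii}=0$ and $d_i=\sum_jw_{ij}\neq0$. Put $P_{ij}=w_{ij}/d_i$ and $\cL=I-P$. The dynamics is
\begin{equation}\label{pair}
x_i(t+1)=f(x_i(t))+\epsilon\sum_{j}P_{ij}\,g(x_i(t),x_j(t)),
\end{equation}
where $\epsilon\ne0$. Unless stated otherwise, $f$ and $g$ are $C^1$ with bounded derivatives. The coupling is \emph{direct} if $g$ depends only on its second argument. With $F=f+\epsilon g$, and scalar functions acting componentwise, (\ref{pair}) then reads $x(t+1)=\Phi(x(t))$, where
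\begin{equation}\label{Phi}
\Phi(x)=\cL f(x)+PF(x)=F(x)-\epsilon\cL g(x).
\end{equation}
We call a unit \emph{admissible} if $f$ is not constant and
\[
\gamma:=\inf_x|f'(x)|<1 .
\]
All non-constant contractions and all non-constant bounded maps are admissible.

Let $\one=(1,\dots,1)^\top$, so that $\cL\one=0$. The eigenvalues of $\cL$, with multiplicity, are $\lambda_1=0,\lambda_2,\dots,\lambda_n$. We measure the lack of synchrony by
\[
V(x)=\max_{i,j}|x_i-x_j|.
\]
This is a norm on $\R^n/\R\one$. It satisfies $V(\phi(x))\le \ell\,V(x)$ whenever $\phi$ is $\ell$-Lipschitz on an interval containing the $x_i$. For a polynomial $R$, we write $\|R(\cL)\|$ for the induced operator norm. The eigenvalues of $R(\cL)$ on the quotient are $R(\lambda_k)$, $k\ge2$.

\section{Synchronization}
A synchronous solution $x(t)=s(t)\one$ is an orbit of $F(s)=f(s)+\epsilon g(s,s)$. Along it, set $a_t=F'(s(t))$ and $b_t=\epsilon\,\partial_2g(s(t),s(t))$. The Jacobian of (\ref{pair}) at time $t$ is $a_tI-b_t\cL$. Define
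\[
\chi(\lambda)=\limsup_{T\to\infty}\frac1T\sum_{t=\bar t}^{\bar t+T-1}\log|a_t-\lambda b_t|,
\]
where $\bar t$ lies after the last zero of $a_t-\lambda b_t$. If there are infinitely many zeros, set $\chi(\lambda)=-\infty$. Then $\mu=\chi(0)$ is the Lyapunov exponent, and the criterion of \cite{BAJ10} is
\begin{equation}\label{crit}
\chi:=\max_{k\ge2}\chi(\lambda_k)<0 .
\end{equation}

Linear stability of a chaotic orbit is weaker than nonlinear attraction \cite{Ashwin}. We therefore prove necessity under (\ref{crit}), and sufficiency in the following stronger sense. A finite union $\cA$ of compact intervals with $F(\cA)=\cA$ is a \emph{synchronized chaotic attractor} with exponent $\mu>0$ if:
\begin{enumerate}
\item[(A1)] $F$ has an ergodic invariant probability measure, equivalent to Lebesgue measure on $\cA$, with Lyapunov exponent $\mu$.
\item[(A2)] There are $C$ and $\theta<1$ such that all solutions starting in a neighborhood of $\cA\one$ satisfy
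\begin{align*}
V(x(t))&\le C\theta^tV(x(0)),\\
\operatorname{dist}(x(t),\cA\one)&\le C\theta^t\operatorname{dist}(x(0),\cA\one).
\end{align*}
\end{enumerate}
Linearizing the first inequality at $s(\bar t)\one$ gives $\chi\le\log\theta$ along the synchronous solutions in $\cA$. Thus (A2) implies (\ref{crit}).

We now define the limit $\kappa(\gamma)$ for $0\le\gamma<1$. If $\lambda_k=0$ for some $k\ge2$, set $\kappa=0$. Otherwise, if all eigenvalues are real, set $\kappa=\infty$. In the remaining case, let $p=(p_k)$ range over non-negative weights on the \emph{non-real} eigenvalues with $|p|:=\sum_kp_k\ge1$. Put
\begin{multline*}
\psi(p)=\sup_{u\in\R\setminus\{1\}}\Big[(|p|-1)\log|1-u|\\-\sum_kp_k\log|1-u\lambda_k|\Big]
\end{multline*}
and
\begin{equation}\label{kappa}
\kappa(\gamma)=\min_{p}\Big[\psi(p)+(|p|-1)\log\frac1\gamma\Big].
\end{equation}
For $\gamma=0$ only $|p|=1$ is allowed, so that
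\begin{equation}\label{kappa0}
\kappa(0)=\min_{|p|=1}\ \max_{u\in\R}\ \sum_kp_k\log\frac1{|1-u\lambda_k|}.
\end{equation}

\begin{lemma}\label{basic}
The minimum in (\ref{kappa}) is attained and finite. The function $\kappa$ is non-negative, non-increasing and continuous from the right. The minimum is zero if and only if some $p$ with $|p|=1$ satisfies
\begin{equation}\label{cert}
\prod_k|1-u\lambda_k|^{p_k}\ge1\quad\text{for all }u\in\R .
\end{equation}
\end{lemma}
\begin{proof}
The bracket defining $\psi$ is bounded above on bounded sets of $u$, tends to $-\infty$ as $|u|\to\infty$, and vanishes at $u=0$. Hence $0\le\psi<\infty$. As a supremum of affine functions, $\psi$ is convex and lower semicontinuous. The second term of (\ref{kappa}) is non-negative and, for $\gamma>0$, grows with $|p|$. So the minimum is attained. It vanishes exactly when $|p|=1$ and $\psi(p)=0$ for some $p$, which is (\ref{cert}). Monotonicity is clear.

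Let $\gamma_m\downarrow\gamma$, with minimizers $p^{(m)}$. We have $(|p^{(m)}|-1)\log(1/\gamma_m)\le\kappa(0)$. So the $p^{(m)}$ are bounded, and $|p^{(m)}|\to1$ if $\gamma=0$. Lower semicontinuity at a limit point gives $\kappa(\gamma)\le\lim\kappa(\gamma_m)$.
\end{proof}

\begin{theorem}\label{upper}
If a synchronous solution of (\ref{pair}) satisfies (\ref{crit}), then $\mu<\kappa(0)$. If the coupling is direct and $\gamma=\inf|f'|<1$, then $\mu<\kappa(\gamma)$.
\end{theorem}
\begin{proof}
If $\lambda_k=0$ for some $k\ge2$, then $\mu\le\chi<0$. The cases $\kappa=\infty$ and $\mu=-\infty$ are trivial. Otherwise $a_t\ne0$ for large $t$. Put $u=b_t/a_t$, and let $p$ be a minimizer in (\ref{kappa}). Then
\begin{multline}\label{step}
\log|a_t|-\sum_kp_k\log|a_t-\lambda_kb_t|\\
=(|p|-1)\log\frac1{|a_t|}-\sum_kp_k\log|1-u\lambda_k| .
\end{multline}
For the minimizer of (\ref{kappa0}), the right side is at most $\kappa(0)$. For direct coupling with $\gamma>0$ we have $f'(s(t))=a_t(1-u)$. Hence $1/|a_t|\le|1-u|/\gamma$, and the right side is at most $\kappa(\gamma)$. Averaging over $t$ gives, in both cases,
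\[
\mu\le\kappa+\sum_kp_k\chi(\lambda_k)\le\kappa+|p|\chi<\kappa . \qedhere
\]
\end{proof}
The proof uses only the derivatives along $s(t)$. It therefore also applies to piecewise linear Lipschitz maps, along orbits that avoid the corners.

\section{Direct coupling}
The bound of Theorem~\ref{upper} is sharp for every network and every admissible unit.

\begin{theorem}\label{local}
Let $f$ be admissible and $0<h<\kappa(\gamma)$. There is a compactly supported $C^1$ function $g$ for which the directly coupled network has a synchronized chaotic attractor with exponent $\mu\ge h$. The exponent can be taken arbitrarily close to $h$.
\end{theorem}

We let $F$ cycle through a sequence of intervals. It is affine on all but one of them, and these steps stretch the synchronous direction while contracting the transverse ones. The last step folds the stretched interval back. We first choose the slopes.

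\begin{lemma}\label{slopes}
Let $0<|\gamma_0|<1$ and $0<h<\kappa(|\gamma_0|)$. There are non-zero real numbers $a_1,\dots,a_m$ with
\begin{equation}\label{list}
\prod_j|a_j|>e^{mh},\quad
\max_{k\ge2}\prod_j|\gamma_0\lambda_k+a_j(1-\lambda_k)|<1 .
\end{equation}
\end{lemma}
\begin{proof}
We first treat the non-real eigenvalues. If there are none, take a single slope larger than $e^h$. Otherwise consider, for real $a\ne0$, the vector with components
\[
h-\log|a|,\qquad \log|\gamma_0\lambda_k+a(1-\lambda_k)|\quad(\lambda_k\notin\R).
\]
All components are finite. Suppose that the convex hull of these vectors misses the open negative orthant. By separation, there is a non-zero $(p_0,p)\ge0$ such that, for all $a\neq0$,
\[
p_0(h-\log|a|)+\sum_kp_k\log|\gamma_0\lambda_k+a(1-\lambda_k)|\ge0 .
\]
Taking $a=\gamma_0$ shows that $p_0\neq0$, so we may take $p_0=1$. Letting $a\to\infty$ shows that $|p|\ge1$. Now substitute $a=\gamma_0/(1-u)$, for which
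\begin{equation}\label{gain}
\gamma_0\lambda+a(1-\lambda)=a(1-u\lambda).
\end{equation}
The inequality becomes $\psi(p)+(|p|-1)\log(1/|\gamma_0|)\le h$, contrary to $h<\kappa(|\gamma_0|)$.

Some convex combination therefore has only negative components, and its weights may be taken rational. This gives a list of slopes satisfying (\ref{list}) for the non-real eigenvalues.

No $\lambda_k$ with $k\ge2$ is zero, because $\kappa>0$. Repeat the list many times. Then append $a=-\gamma_0\lambda_k/(1-\lambda_k)$ once for each real $\lambda_k\neq1$, $k\ge2$. The product vanishes at these eigenvalues, and enough repetitions preserve the other strict inequalities. At $\lambda_k=1$ the product is a power of $|\gamma_0|$, hence less than $1$.
\end{proof}

Next we construct the fold. Let $\zeta$ be the triangular wave of period $4$, with $\zeta(y)=y$ on $[-1,1]$ and $\zeta(y)=2-y$ on $[1,3]$. For a positive multiple $D$ of $4$, put
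\[
Z(y)=\zeta(Dy).
\]
Each interval $[i/D,(i+1)/D]$ is mapped affinely onto $[0,1]$ or $[-1,0]$. Within each of these two halves, the two cases are equally frequent. Thus $Z$ is a Markov map of $[-1,1]$ that preserves Lebesgue measure, is mixing, and has exponent $\log D$.

To remove the corners, fix $0<q<1$ and set
\[
\varphi(y)=\int_0^y|\sin\pi z|^q\,dz,\qquad S=\varphi\circ Z\circ\varphi^{-1}.
\]
The map $S$ sends $\R$ onto $J=\varphi([-1,1])$. Since $|\sin\pi Z(y)|=|\sin\pi Dy|$, away from corners and integers we have
\[
S'(\varphi(y))=Z'(y)\left|\frac{\sin\pi Dy}{\sin\pi y}\right|^q .
\]
The last factor extends continuously, is at most $D^q$, and vanishes at the corners of $Z$. So $S$ is $C^1$ and $|S'|\le D^{1+q}$. The image of normalized Lebesgue measure on $[-1,1]$ under $\varphi$ is an ergodic $S$-invariant measure, equivalent to Lebesgue measure on $J$. Its exponent is $\log D$, because $\log|\sin\pi Dy|$ and $\log|\sin\pi y|$ have the same mean.

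\begin{proof}[Proof of Theorem~\ref{local}]
By the continuity of $f'$ and Lemma~\ref{basic}, there is a point $c$ such that $\gamma_0=f'(c)$ satisfies the hypotheses of Lemma~\ref{slopes}. Take slopes as in (\ref{list}), and choose $q\in(0,1)$ with $\prod_j|a_j|>e^{(1+2q)mh}$.

Repeat the list $\nu$ times to obtain $a_1,\dots,a_N$, where $N=\nu m$. Put $A=a_1\cdots a_N$ and $M_j=\gamma_0\cL+a_jP$. Let $D$ be the least multiple of $4$ with $D\ge e^{(N+1)h}$. By (\ref{list}), $M_m\cdots M_1$ has spectral radius less than $1$ on $\R^n/\R\one$. Hence, for large $\nu$,
\begin{equation}\label{choice}
D^{1+q}\le|A|,\quad (\|\cL\|+\|P\|)\,\|M_N\cdots M_1\|\le\tfrac14 .
\end{equation}

Let $B$ be a compact interval around $c$ on which $|f'|\le1$ and $|f'-\gamma_0|\le\eta$, with $\eta$ to be fixed below. In its interior choose disjoint compact intervals $B_0,\dots,B_N$ with centers $c_j$. Indices are read modulo $N+1$. Take $\delta>0$ so small that
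\[
J_j=c_j+a_1\cdots a_{j-1}\delta J\qquad(1\le j\le N+1)
\]
lies in the interior of $B_j$. Define
\begin{equation}\label{F}
F(x)=\begin{cases}
c_{j+1}+a_j(x-c_j),&x\in B_j,\ 1\le j\le N,\\[2pt]
c_1+\delta S\big(\frac{x-c_0}{A\delta}\big),&x\in B_0 .
\end{cases}
\end{equation}
Extend $F$ to a $C^1$ function equal to $f$ outside $B$, and put $g=(F-f)/\epsilon$.

The map $F$ permutes the $J_j$ cyclically. In the coordinate $(x-c_1)/\delta$, its return map to $J_1$ is $S$. So $\cA=\bigcup_jJ_j$ satisfies (A1) with $\mu=(\log D)/(N+1)$. This is at least $h$, and tends to $h$ as $\nu\to\infty$.

For (A2), let $x\in B_j^n$ with $1\le j\le N$. By (\ref{Phi}),
\[
\Phi(x)=M_jx+\cL\big(f(x)-\gamma_0x\big)\quad\text{modulo }\R\one .
\]
The spread $V$ of the second term is at most $\eta\|\cL\|V(x)$. A passage through $B_1^n,\dots,B_N^n$ therefore multiplies $V$ by at most $\|M_N\cdots M_1\|+O(\eta)$. The implied constant depends only on the slopes and on bounds for $\|\cL\|$ and $\|P\|$.

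On $B_0$ we have $|f'|\le1$ and, by (\ref{choice}), $|F'|\le1$. So the folding step multiplies $V$ by at most $\|\cL\|+\|P\|$. We fix $\eta$ so small that a full cycle at least halves $V$.

It remains to check that solutions stay in these boxes. The map $\Phi$ is Lipschitz. Hence there is $\delta_1>0$ such that points within $\delta_1$ of $J_1\one$ visit $B_1^n,\dots,B_N^n,B_0^n$ in turn. For $x\in B_0^n$, (\ref{Phi}) shows that $\Phi(x)$ is within a constant times $V(x)$ of $F(x_1)\one\in J_1\one$. Consequently, for some $C_1$,
\[
\operatorname{dist}(\Phi^{N+1}(x),J_1\one)\le C_1V(x)
\]
whenever $\operatorname{dist}(x,J_1\one)<\delta_1$. The open set defined by this condition and by $V(x)<\delta_1/C_1$ is thus mapped into itself by $\Phi^{N+1}$. On it, both $V$ and the distance to $J_1\one$ decay geometrically. Since $V(x)$ is at most twice the distance of $x$ from the diagonal, (A2) follows.
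\end{proof}

By Lemma~\ref{basic}, whether $\kappa(\gamma)$ is positive does not depend on $\gamma$. We obtain a complete description of the networks on which synchronized chaos can emerge.

\begin{corollary}\label{iff}
For any network, the following are equivalent.
\begin{enumerate}
\item[(i)] Some system (\ref{pair}) has a synchronous solution with $\chi<0<\mu$.
\item[(ii)] For every admissible unit, some direct coupling produces a synchronized chaotic attractor.
\item[(iii)] Zero is an algebraically simple eigenvalue of $\cL$, and no probability vector on the non-real eigenvalues satisfies (\ref{cert}).
\end{enumerate}
\end{corollary}

Condition (iii) can often be read off directly. Let zero be simple. If the real parts of the non-real eigenvalues are all positive, or all negative, then a small $u$ of that sign violates (\ref{cert}). If instead they all satisfy $|\mathrm{Im}\,\lambda_k|<|\mathrm{Re}\,\lambda_k|$, then $|1-u^2\lambda_k^2|<1$ for small $u\ne0$. So (\ref{cert}) fails at $u$ or at $-u$. The second case allows eigenvalues on both sides of the imaginary axis, which the disk condition of \cite{BAJ10} excludes for chaotic solutions.

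\section{Coupled tent maps}
Theorem~\ref{local} is local. For non-negative weights we now make synchronization global, at no cost in the exponent. We use piecewise linear maps, built on a cycle of the tent map, and we choose the unit together with the coupling. For such weights, $\kappa(0)>0$ exactly when the graph has a spanning tree. Indeed, a spanning tree is equivalent to zero being simple, and the other eigenvalues then have positive real part by Gershgorin's theorem.

\begin{theorem}\label{global}
Let all $w_{ij}\ge0$ and $0<h<\kappa(0)$. There are piecewise linear Lipschitz functions $f$ and $g$, with $f$ a strict contraction of $\R$, such that the directly coupled network has the following properties.
\begin{enumerate}
\item[(a)] It has a synchronized chaotic attractor $\cA$ with exponent at least $h$.
\item[(b)] For every $x(0)\in\R^n$, $V(x(t))\to0$ exponentially.
\item[(c)] For Lebesgue almost every $x(0)$, the solution converges to $\cA\one$.
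\end{enumerate}
\end{theorem}

\begin{proof}
\emph{A contracting seminorm.} The matrix $Q=I-\cL/3$ is stochastic, with positive diagonal and a single closed class. Two independent $Q$-walks started at $i$ and $j$ therefore have a finite mean meeting time $\omega_{ij}$. For $i\neq j$,
\[
\omega_{ij}=1+\sum_{k,l}Q_{ik}Q_{jl}\omega_{kl}.
\]
Following the usual coupling argument for Markov chains (see, e.g., \cite{Ollivier}), put $v(x)=\max_{i\ne j}|x_i-x_j|/\omega_{ij}$. The identity gives $v(Qx)\le\theta_0v(x)$ with $\theta_0=1-1/\max\omega_{ij}$. The seminorm $v$ is equivalent to $V$, and an $\ell$-Lipschitz scalar map multiplies it by at most $\ell$. Fix $\ell\in(1,3/2)$ with $\theta_0\ell<1$.

\emph{A long cycle with small slopes.} Let $\tau_\rho(x)=1-\rho|x|$. For $\rho_0=(1+\sqrt5)/2$, the point $0$ has period $3$. For $1<\rho\le\sqrt{\rho_0}$ and $|y|\le1$ we have
\[
\tau_\rho((1-\rho)y)>0,\quad \tau_\rho^2((1-\rho)y)=(1-\rho)\tau_{\rho^2}(y).
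\]
By induction, $0$ has least period $N+1=3\cdot2^\nu$ when $\rho=\rho_0^{2^{-\nu}}$. We take $\nu$ large, so that $\rho<\ell$, and put $c_j=\tau_\rho^j(0)\in[-1,1]$.

\emph{The gains.} Fix $h'\in(h,\kappa(0))$. Apply Lemma~\ref{slopes} to $h'$ and a small $\gamma_0$, and put $u_j=1-\gamma_0/a_j$. By (\ref{gain}),
\[
\max_{k\ge2}\prod_{j=1}^m|1-u_j\lambda_k|<e^{-mh'}.
\]
Repeating this list and padding with zeros gives $u_1,\dots,u_N$ with $\|\prod_j(I-u_j\cL)\|\le Ce^{-Nh'}$, where $C$ does not depend on $N$. Let $D$ be the least multiple of $4$ with $D\ge e^{(N+1)h}$. We fix $\nu$ so large that
\begin{equation}\label{half}
(1+2\|\cL\|)\,D\,\Big\|\prod_{j=1}^N(I-u_j\cL)\Big\|<\tfrac12 .
\end{equation}

One more gain $u_0\in[0,2]$ will be chosen below. We require
\begin{equation}\label{det}
\det(I-\cL U)\ne0
\end{equation}
for every diagonal matrix $U$ with diagonal entries in $\{\frac13,u_0,\dots,u_N\}$. These are finitely many polynomials in $(u_0,\dots,u_N)$. None vanishes when all variables equal $\frac13$, since $|\lambda_k|\le2$. So, after a small change of $u_1,\dots,u_N$ that preserves (\ref{half}), condition (\ref{det}) holds for all but finitely many $u_0$.

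\emph{The maps.} Let $B_j=[c_j-r,c_j+r]$, with the leftmost and rightmost of these intervals extended to half-lines. Call the open intervals between them \emph{gaps}. Let $F_0$ be the continuous function that equals $c_{j+1}$ on $B_j$ and is affine on each gap. Since $\rho<\ell$, we can fix $r<1$ so small that the $B_j$ are disjoint and $F_0$ has Lipschitz constant less than $\ell$.

For small $\sigma>0$, put
\[
F(x)=\begin{cases}
c_{j+1}+\sigma\zeta(x-c_j),&x\in B_j,\ 1\le j\le N,\\[2pt]
c_1+\sigma Z\big(\frac{x-c_0}{\sigma^{N+1}}\big),&x\in B_0,
\end{cases}
\]
and interpolate affinely on the gaps. Then $|F-F_0|\le\sigma$. The slopes of $F$ on the gaps are non-zero and less than $\ell$ in modulus.

Let $u(x)=u_j$ on $B_j$ and $u(x)=\frac13$ on the gaps. Let $G$ be continuous with $G'=uF'$ and $G(0)=F(0)/3$. Finally, set $g=G/\epsilon$ and $f=F-G$.

The function $G-F/3$ is constant on each gap, and varies by at most $2\sigma|u_j-\frac13|$ on $B_j$. Therefore (\ref{Phi}) gives
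\begin{equation}\label{near}
|\Phi(x)-QF_0(x)|_\infty\le C_0\sigma\quad\text{for all }x\in\R^n,
\end{equation}
with $C_0$ independent of $\sigma$ and $u_0$. The smallness conditions on $\sigma$ below are likewise independent of $u_0$.

The slope $f'=(1-u)F'$ has modulus at most $2\ell/3<1$ on the gaps. Its modulus is $|1-u_j|\sigma$ on $B_j$ for $j\ge1$, and $|1-u_0|D\sigma^{-N}$ on $B_0$. Once $\sigma$ is fixed and small, we choose $u_0$ close to $1$ and satisfying (\ref{det}). Then $f$ is a strict contraction.

\emph{Capture.} By (\ref{near}), $v(\Phi(x))\le\theta_0\ell\,v(x)+2C_0\sigma$. So every solution eventually satisfies $V(x(t))\le C_2\sigma$, with $C_2$ independent of $\sigma$ and of the solution. Take $\sigma$ so small that $(1+C_0+\ell C_2)\sigma<r/2$.

Suppose that, at such a late time, some coordinate lies in some $B_j$. Then all coordinates of $F_0(x)$ are within $\ell C_2\sigma$ of $c_{j+1}$. By (\ref{near}), all coordinates of $\Phi(x)$ are within $r$ of $c_{j+1}$. Again by (\ref{near}), the solution then visits the $r$-neighborhoods of $c_{j+2}\one,c_{j+3}\one,\dots$ forever. We call such a solution \emph{captured}.

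On $B_j^n$ we have $\Phi(x)=(I-u_j\cL)F(x)$. For $j\ge1$, $F$ is affine with slope $\sigma$ within distance $r$ of $c_j$. On $B_0$ its Lipschitz constant is $D\sigma^{-N}$. By (\ref{half}), each cycle starting in $B_1^n$ therefore halves $V$ along a captured solution.

The return map of $F$ to $J_1=c_1+\sigma[-1,1]$ is $Z$, in the coordinate $(x-c_1)/\sigma$. Put $\cA=\bigcup_{j=0}^NF^j(J_1)$. After each folding step, the state is within a constant times the preceding value of $V$ from $J_1\one$. So captured solutions converge exponentially to $\cA\one$. All solutions starting near $\cA\one$ are captured at once. This proves (a), with $\mu=(\log D)/(N+1)$.

If a solution is never captured, then at all late times its coordinates lie in the gaps. They lie in one and the same gap, since $V<r$. There $\Phi(x)=QF(x)$, so $v$ contracts by the factor $\theta_0\ell$ at each step. This proves (b).

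\emph{The exceptional set.} Let $\pi$ be the stationary distribution of $P$, so that $\pi\cL=0$. If all coordinates of $x$ lie in one gap, then $\pi\Phi(x)=F(\pi x)$. A solution that is never captured thus has $\pi x(t)\in\Lambda$ for some $t$. Here $\Lambda$ is the set of points whose $F$-orbit stays in the gaps.

The map $F$ sends each gap affinely onto an interval of length less than $4$, whose ends lie within $\sigma$ of two different points $c_j$. This interval consists of whole gaps, together with pieces of the $B_j$ of total length at least $r$. By induction, the fraction of any gap that stays in the gaps for $t$ steps is at most $(1-r/4)^t$. Hence $\Lambda$ is a null set, and so is $\{x:\pi x\in\Lambda\}$.

Finally, $\Phi$ is affine on each of countably many boxes that cover $\R^n$. Its linear parts $(I-\cL U)\operatorname{diag}(F'(x_i))$ are invertible by (\ref{det}). Preimages of null sets are therefore null, which proves (c).
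\end{proof}

The invariant measure on $\cA$ is also observed from outside the diagonal. Write $y=(x-c_1\one)/\sigma$. The mean $\pi y$ is mapped exactly by $Z$ in every cycle in which all units meet the same linear piece of the fold. If $V(y(0))\le\delta$, this holds in all cycles, provided that $Z^t(\pi y(0))$ stays farther than a constant times $\delta2^{-t}$ from the corners. Since $Z$ preserves Lebesgue measure, this excludes a set of means of measure $O(\delta)$. Almost all remaining solutions with $\pi y(0)\in[-1,1]$ converge to a synchronous orbit that is typical for the invariant measure.

\section{Synchronized chaos in neuronal networks}
We evaluate the limit for the two neuron models of \cite{BAJ10}. The neuron is kept as it is, and only the interaction function is chosen.

\subsection{Leaky neuron model}
Let $f(x)=\gamma x+\Theta$ with $0<\gamma<1$. A connected undirected graph with positive weights has a real spectrum and a simple zero eigenvalue. So $\kappa(\gamma)=\infty$, and these neurons can synchronize to chaos of arbitrarily large exponent. On the undirected ring, for comparison, the right side of (\ref{old}) is of order $n^{-2}$.

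The directed ring with $n\ge3$ behaves differently. Its nontrivial eigenvalues are $1-e^{2\pi ik/n}$, $1\le k<n$. Write $c_n=\cos(\pi/n)$. The choice $u=\frac12$ gives $|1-u\lambda|\le c_n$ for all of them. Hence
\[
\psi(p)+(|p|-1)\log\frac1\gamma\ge\log\frac1{c_n}+(|p|-1)\log\frac1{2\gamma c_n}.
\]
For $\lambda=1-e^{2\pi i/n}$, the minimum of $|1-u\lambda|$ over real $u$ is $c_n$, attained only at $u=\frac12$. Placing unit weight on this eigenvalue gives
\begin{equation}\label{ring}
\kappa(\gamma)=\kappa(0)=-\log\cos\frac\pi n\quad\text{if }2\gamma c_n\le1 .
\end{equation}
Thus no pairwise coupling, for any unit, synchronizes the directed ring stably at an exponent beyond (\ref{ring}), which is of order $n^{-2}$.

If $2\gamma c_n>1$, the leak lowers the limit strictly. To see this, place weight $1+\delta$ on the same eigenvalue, and let $u_\delta$ be a maximizer in $\psi$. Then $u_\delta\to\frac12$ as $\delta\downarrow0$, so for small $\delta$
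\[
\kappa(\gamma)\le\log\frac1{c_n}+\delta\log\frac{|1-u_\delta|}{\gamma|1-u_\delta\lambda|}<\kappa(0).
\]

\subsection{Sigmoidal neuron model}
A sigmoidal unit is bounded, so $\gamma=0$. Directly coupled sigmoidal neurons therefore attain, as a supremum, the limit $\kappa(0)$ that holds for all units and all pairwise couplings.

For an example with excitation and inhibition, take $\lambda=|\lambda|e^{i\vartheta}$ with $0<\vartheta<\pi/2$. Let $\cL$ be the $6\times6$ circulant matrix whose eigenvalues, in the order of the Fourier modes, are
\[
0,\quad\lambda,\quad-\lambda,\quad6,\quad-\bar\lambda,\quad\bar\lambda .
\]
It is real, with zero row sums and unit diagonal. So it is the Laplacian of the signed network with weight matrix $I-\cL$.

By convexity and symmetry, the uniform weight on the four non-real eigenvalues is optimal in (\ref{kappa0}). Therefore
\[
\kappa(0)=-\tfrac12\min_{u\in\R}\log|1-u^2\lambda^2|=
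\begin{cases}-\frac12\log\sin2\vartheta,&\vartheta<\frac\pi4,\\[2pt]0,&\vartheta\ge\frac\pi4 .\end{cases}
\]
For $\vartheta<\pi/4$ this network supports synchronized chaos, although its spectrum fits in none of the disks of \cite{BAJ10}. For $\vartheta\ge\pi/4$ no coupling makes synchronized chaos stable, although zero is a simple eigenvalue. In particular, the angle in the sufficient condition following Corollary~\ref{iff} is sharp.

\section{Synchronization from spectral bounds}
The coupling functions above are adapted to the individual eigenvalues. Suppose now that we only know an interval $[\alpha,\beta]$ containing $\lambda_2,\dots,\lambda_n$, where $0<\alpha\le1\le\beta\le2$ and $\alpha<\beta$. Put
\[
\kappa_*=\log\frac{\sqrt\beta+\sqrt\alpha}{\sqrt\beta-\sqrt\alpha}.
\]

\begin{theorem}\label{interval}
If a synchronous solution of (\ref{pair}) has $\chi(\lambda)<0$ for all $\lambda\in[\alpha,\beta]$, then $\mu<\kappa_*$.

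Conversely, let $f$ be admissible and $0<h<\kappa_*$. There is a single $C^1$ direct coupling function that produces a synchronized chaotic attractor with exponent at least $h$ on every undirected network, of any size, with non-negative weights and $\lambda_2,\dots,\lambda_n\in[\alpha,\beta]$. Along this attractor, $\chi(\lambda)<0$ throughout $[\alpha,\beta]$.
\end{theorem}
\begin{proof}
The function $\lambda(z)=\frac{\alpha+\beta}2-\frac{\beta-\alpha}4(z+z^{-1})$ maps the unit circle onto $[\alpha,\beta]$ and vanishes at $z_0=e^{-\kappa_*}$. Let $p$ be the image under $\lambda(\cdot)$ of the Poisson measure of the unit disk at $z_0$. The polynomial $z(1-u\lambda(z))$ takes the value $z_0$ at $z_0$, and the logarithm of its modulus is subharmonic. Hence
\[
\int\log|1-u\lambda|\,dp(\lambda)\ge-\kappa_*\quad\text{for all }u\in\R .
\]
As in (\ref{step}), it follows that
\[
\log|a_t|\le\kappa_*+\int\log|a_t-\lambda b_t|\,dp(\lambda)
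\]
whenever $a_t\ne0$. We may assume that $a_t\neq0$ for all large $t$. The integrands are uniformly bounded above. The countably many $\lambda$ at which one of them is infinite form a $p$-null set. Averaging over $t$ and applying Fatou's lemma gives $\mu\le\kappa_*+\int\chi\,dp<\kappa_*$.

For the converse, choose $c$ such that $\gamma_0=f'(c)$ satisfies $0<|\gamma_0|<1$, and fix $h'\in(h,\kappa_*)$. Let $T_m$ be the Chebyshev polynomial, put $\xi(\lambda)=(\alpha+\beta-2\lambda)/(\beta-\alpha)$, and write
\[
R(\lambda)=\frac{T_m(\xi(\lambda))}{T_m(\xi(0))}=\prod_{j=1}^m(1-u_j\lambda).
\]
The $u_j$ are real. Since $\xi(0)=\cosh\kappa_*$, we have $|R|\le2e^{-m\kappa_*}$ on $[\alpha,\beta]$. Since $|\xi(1)|\le1$, there are infinitely many $m$ with $|T_m(\xi(1))|\ge\frac12$. For these $m$, $|R|\le2|R(1)|$ on $[\alpha,\beta]$, and no $u_j$ equals $1$.

Put $a_j=\gamma_0/(1-u_j)$ for $j\le m$, so that $A_m:=\prod_{j\le m}|a_j|=|\gamma_0|^m/|R(1)|$. Add the slope $a_{m+1}=\max\{1,e^{(m+1)h'}/A_m\}$. The product of all $m+1$ slopes exceeds $e^{(m+1)h}$ in modulus. By (\ref{gain}), for $\lambda\in[\alpha,\beta]$,
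\begin{multline*}
\prod_{j=1}^{m+1}|\gamma_0\lambda+a_j(1-\lambda)|\le3a_{m+1}A_m|R(\lambda)|\\
\le6\max\{|\gamma_0|^m,\ e^{(m+1)h'-m\kappa_*}\}.
\end{multline*}
This is less than $1$ for large $m$. So (\ref{list}) holds uniformly on $[\alpha,\beta]$.

Now repeat the proof of Theorem~\ref{local}, with $V$ replaced by the equivalent seminorm
\[
\Big(\sum_{i,j}d_id_j(x_i-x_j)^2\Big)^{1/2}.
\]
It obeys the same Lipschitz inequality, and $\cL$ is self-adjoint for it. The norm of a polynomial in $\cL$ is thus at most its maximum modulus on $[\alpha,\beta]$. In particular, $\|\cL\|\le2$ and $\|P\|\le1$. All choices entering (\ref{F}) can therefore be made independently of the network. Only the neighborhood and the constant $C$ in (A2) depend on it.

The same estimates, with the number $\lambda$ in place of $\cL$, bound the product of the factors $|a_t-\lambda b_t|$ over a cycle by $\frac12$. Hence $\chi(\lambda)<0$.
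\end{proof}

In terms of the eigenratio, (\ref{old}) requires $\beta/\alpha<\coth(\mu/2)$. The exact threshold is
\[
\beta/\alpha<\coth^2(\mu/2).
\]
At $\mu=\log2$ the critical ratio rises from $3$ to $9$. For $d$-regular graphs, $d\ge3$, whose nontrivial eigenvalues lie in the Ramanujan interval $|1-\lambda|\le2\sqrt{d-1}/d$, one finds $\kappa_*=\frac12\log(d-1)$. For $d=3$ this is about $0.347$, whereas (\ref{old}) on the same interval gives about $0.059$.

\section{Discussion}
The criterion of \cite{BAJ10} tests whether one given system synchronizes. We have determined when that test can be passed by a chaotic solution, and have shown that in exactly those cases there is an exponentially stable synchronized chaotic attractor. Whether this is possible depends on the network alone. How strong the chaos can be depends, in addition, only on the least absolute slope of the unit. Once zero is a simple eigenvalue, the only obstruction comes from non-real eigenvalues. For non-negative weights, contracting units approach the universal limit $\kappa(0)$ while synchronizing from every initial condition.

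These results concern the best coupling function. The functions we construct are not sigmoidal in general, and their attractors consist of many narrow bands. The basin in Theorem~\ref{local} may be small, and in Theorem~\ref{global} the unit is chosen rather than prescribed. Our upper bounds apply to the criterion (\ref{crit}), and hence to exponential stability; they do not address weaker notions of attraction. It remains open how much of the limit survives when the interaction is required to be monotone, as it is in many synaptic models.

\end{document}
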